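\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}\def\B{\mathbb B}\def\F{\mathbb F}\def\G{\mathbb G}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\La{\Lambda}\def\tLa{\widetilde\Lambda}\def\one{\mathbf 1}
\def\cC{\mathcal C}\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\bD{\mathbf D}\def\et{\mathrm{\acute et}}
\def\RigSp{\mathbf{RigSp}_{\et}}\def\RigSH{\mathbf{RigSH}_{\et}}
\def\eff{\mathrm{eff}}\def\an{\mathrm{an}}\def\id{\mathrm{id}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sm}{Sm}\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
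\DeclareMathOperator{\res}{res}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\car}{char}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\RH}{RH}

\title{Rigidity for rigid analytic motives without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Rigidity Theorem for \'etale rigid analytic motives holds
without imposing homotopy invariance. Over any rigid analytic space, and after
completion at a prime different from the residue characteristics, inverting the
projective line in the category of \'etale sheaves on the smooth site already
gives the category of sheaves on the small \'etale site. We then consider
$p$-torsion coefficients over a $p$-adic field. Here Rigidity is false, even for
$\A^1$-invariant motives. We prove that it holds for dualizable motives, and that
these include the motives of all smooth proper varieties.
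\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Suslin proved that algebraic $K$-theory with finite coefficients is insensitive
to extensions of algebraically closed fields \cite{Sus}. Suslin and Voevodsky
turned his argument into a statement on homotopy invariant sheaves with transfers
\cite{SV}. Through the work of Ayoub \cite{Ayo14}, Cisinski--D\'eglise \cite{CD}
and Bachmann \cite{Bac} this became an equivalence of categories, the Rigidity
Theorem: away from the residue characteristics, torsion \'etale motives over a
scheme are the same as sheaves on its small \'etale site.

For Ayoub's rigid analytic motives \cite{Ayo15} the theorem is due to Bambozzi and
Vezzani \cite[Theorem 2.1]{BV}. They consider normal varieties over a
non-Archimedean field $K$ of finite cohomological dimension, and $N$-torsion
coefficients with $N$ prime to the residue characteristic $p$. Ayoub, Gallauer and
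Vezzani extended the result to all rigid analytic spaces and to $\ell$-complete
spectra \cite[Theorem 2.10.3]{AGV}, and Scholze proved a version for Berkovich
motives \cite{Sch24}. In all these works the closed unit disc $\B^1$ is contracted.
Dahlhausen and Yaylali contract only the analytic affine line $\A^1$, which is a
weaker requirement. They state Rigidity in this setting for
$\Z/N$-coefficients and every $N$ invertible in $K$, including $N=p$ in mixed
characteristic \cite[Theorem 5.5]{DY}.

In this paper we remove homotopy invariance altogether, and we determine the exact
range of coefficients in which Rigidity holds. For a rigid analytic space $S$ and a
connective commutative ring spectrum $\La$, let $\RigSp(S,\La)$ be the category
obtained from \'etale hypersheaves of $\La$-modules on smooth $S$-spaces by making
the pointed projective line invertible for the tensor product. No interval is
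contracted, and no transfers or blow-up relations are added. Our first result is
the following.

\begin{thm*}[\ref{thm:main}]
Let $S$ be a rigid analytic space and let $\ell$ be a prime which is invertible in
$\cO^+(S)$. The functor
\[
\iota^*\colon\bD(S_{\et},\La)^\wedge_\ell\to\RigSp(S,\La)^\wedge_\ell
\]
is an equivalence of monoidal categories.
\end{thm*}

The second result deals with the remaining primes.

\begin{thm*}[\ref{thm:p}]
Let $S$ be a non-empty rigid analytic variety over a non-Archimedean field $K$ with
residue field $k$, and let $\La=\Z/\ell^m$. The functor
$\iota^*\colon\bD(S_{\et},\La)\to\RigSp(S,\La)$ is an equivalence if and only if
$\ell\neq\car k$. It is an equivalence on dualizable objects if and only if
$\ell\neq\car K$. In the latter case it is fully faithful, and for every smooth
proper $f\colon X\to S$ of pure relative dimension $d$ we have
\[
\La_S(X)\cong\iota^*Rf_*\La(d)[2d].
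\]
\end{thm*}

For $\ell\neq\car K$ the category $\RigSp(S,\Z/\ell^m)$ turns out to be the category
of $\A^1$-invariant motives of \cite{DY}. Hence the case $p\mid N$ of
\cite[Theorem 5.5]{DY} is not correct as stated (see Remark \ref{rmk:DY}), and the
second theorem provides a substitute for it.

To prove the first theorem we show that, as soon as $\P^1$ is invertible, $\ell$ acts
invertibly on the reduced motive of the disc; we then apply \cite{AGV}. The argument
is a residue computation on $\P^1$, in the spirit of Suslin's proof. The prototype of
such a statement is Weibel's theorem on $NK$-groups \cite{Wei}. For schemes,
$\P^1$-spectra without homotopy invariance were introduced by Annala and Iwasa
\cite{AI}. Imposing excision for blow-ups leads to the motivic spectra of \cite{AHI},
where the invertibility of primes on the pointed affine line is the subject of work
of Burghardt \cite{Bur}; see also \cite{Che} for logarithmic motives. We claim no
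novelty for our algebraic step, Theorem \ref{thm:line}, in the presence of blow-up
excision. Our proof of it does not use that axiom and is self-contained.

For the second theorem we compute the motive of a smooth variety in terms of
cohomology with compact support. We use the class of the diagonal, as Li, Reinecke
and Zavyalov do in their proof of Poincar\'e duality \cite{LRZ}. The statement on
dualizable objects relies on Mann's Riemann--Hilbert correspondence \cite{Man}.

These theorems have the following consequences.
\begin{enumerate}
\item Away from $p$, a torsion complex of \'etale sheaves on the smooth site comes
from the small site if and only if it satisfies the projective bundle formula for
$\P^1$.
\item Over an algebraically closed field, the \'etale realization with torsion
coefficients prime to $p$ is characterized by descent, the K\"unneth formula and the
invertibility of $\P^1$.
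\item Over an algebraically closed $p$-adic field, every $\A^1$-invariant
$p$-torsion theory with \'etale hyperdescent satisfies a primitive comparison
theorem on smooth proper varieties.
\end{enumerate}

Section \ref{sec:def} contains the definitions and the known forms of Rigidity that
we use. The two theorems are proved in Sections \ref{sec:rig} and \ref{sec:p}, and
the consequences are drawn in Section \ref{sec:app}.

\section{\'Etale $\P^1$-spectra in rigid geometry}\label{sec:def}

We adopt the following conventions.
\begin{itemize}
\item Rigid analytic spaces are those of \cite[\S1]{AGV}. The letter $K$ denotes a
complete, non-trivially valued, non-Archimedean field with residue field $k$, of
arbitrary cohomological dimension. A \emph{rigid analytic variety} is a
quasi-separated adic space locally of finite type over $\Spa K$.
\item Categories are $\infty$-categories, and monoidal means symmetric monoidal. We
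fix a prime $\ell$ and a connective commutative ring spectrum $\La$. In $\Z/\ell^m$ we
always take $m\geq1$.
\item For a rigid analytic space or a scheme $S$, we write $\bD(S_{\et},\La)$ and
$\bD(\Sm_S,\La)$ for the categories of \'etale hypersheaves of $\La$-modules on the
small and on the smooth site. For an ordinary ring they are the unbounded derived
categories. Restriction to the small site has a fully faithful monoidal left adjoint
$\iota^*$, given by $(\iota^*F)(W)=R\Gamma(W_{\et},F|_W)$.
\item The object represented by $X\in\Sm_S$ is $\La_S(X)$, and $\tLa_S(X)$ is the
fiber of $\La_S(X)\to\La$. We put $P=\tLa_S(\P^1)$.
\item Let $E$ be an object of a presentably monoidal stable category $\cC$. We write
$\cC[E^{-1}]$ and $\cC/E$ for the initial presentably monoidal categories under $\cC$
in which $E$ is invertible, respectively zero. For the former see \cite[\S2.1]{Rob}.
The latter is the Bousfield localization at the tensor ideal generated by $E$. The
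$\ell$-completion is $\cC^\wedge_\ell=\cC/\one[1/\ell]$. By their universal properties,
these operations commute with one another.
\end{itemize}

\begin{defn}
For a rigid analytic space $S$ we put
\[
\RigSp(S,\La)=\bD(\Sm_S,\La)[P^{-1}].
\]
The induced functor $\bD(S_{\et},\La)\to\RigSp(S,\La)$ is again denoted by $\iota^*$.
The objects of its essential image are called \emph{Artin motives}.
\end{defn}

In this notation, the categories of hypercomplete \'etale motives of \cite{AGV} are
\[
\RigSH^{\eff}(S,\La)=\bD(\Sm_S,\La)/\tLa_S(\B^1),\qquad
\RigSH(S,\La)=\RigSp(S,\La)/\tLa_S(\B^1).
\]
For an ordinary ring they are the categories $\mathbf{RigDA}^{\eff}_{\et}$ and
$\mathbf{RigDA}_{\et}$ of \cite{BV}. Indeed, once $\B^1$ is contracted, the Tate
objects used in these references agree with $P$ up to a shift.

Put $B=\Spec\Z[1/\ell]$, and let $\Sm_B$ consist of the smooth separated $B$-schemes of
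finite type. We use two functors $\Sm_B\to\Sm_S$. If $\ell$ is invertible in $\cO(S)$,
there is the analytification $Y\mapsto Y^{\an}_S$. If $\ell$ is invertible in
$\cO^+(S)$, there is also $Y\mapsto\widehat Y_S$, given locally by the generic fiber of
$Y\times_{\Z}\mathcal S$ for a formal model $\mathcal S$. Both functors preserve finite
products and \'etale hypercovers, so they induce colimit-preserving monoidal functors
$\bD(\Sm_B,\La)\to\bD(\Sm_S,\La)$. Both send $\P^1$ to $\P^1$. The first sends the
affine line to $\A^1$, and the second sends it to $\B^1$.

We recall the two known forms of Rigidity that we need.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 2.10.3]{AGV})} If $\ell$ is invertible in $\cO^+(S)$, then
$\bD(S_{\et},\La)^\wedge_\ell\to\RigSH(S,\La)^\wedge_\ell$ is an equivalence.
\item \textup{(\cite[Theorem 3.1]{Bac})} The functor
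$\bD(B_{\et},\La)^\wedge_\ell\to(\bD(\Sm_B,\La)/\tLa_B(\A^1))^\wedge_\ell$ is an
equivalence, and $P$ is invertible in its target.
\end{enumerate}
\end{thm}

Part (2) is stated in \cite{Bac} for the sphere spectrum, and the general case follows
by taking modules. For $\La=\Z/\ell^m$ put $\La(1)=\mu_{\ell^m}$. The first Chern class
of $\cO(1)$ is a map
\[
c_1\colon P\to\La(1)[2].
\]
It is invertible in the category of part (2), by the Yoneda lemma and the projective
bundle formula in the \'etale cohomology of schemes.

\section{The Rigidity Theorem}\label{sec:rig}

This section is devoted to the proof of the following statement.

\begin{thm}\label{thm:main}
Let $S$ be a rigid analytic space such that $\ell$ is invertible in $\cO^+(S)$. The
functor
\[
\iota^*\colon\bD(S_{\et},\La)^\wedge_\ell\to\RigSp(S,\La)^\wedge_\ell
\]
is an equivalence of monoidal categories. Its target is canonically equivalent to
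$\RigSH(S,\La)^\wedge_\ell$ and to $\RigSH^{\eff}(S,\La)^\wedge_\ell$.
\end{thm}

If $\La$ is an $N$-torsion ring with $N$ invertible in $\cO^+(S)$, we obtain the same
equivalences without completions by splitting $\La$ into its primary factors. The
theorem will follow from a result on schemes.

\begin{thm}\label{thm:line}
Let $\cC$ be a presentably monoidal stable category and let $M\colon\Sm_B\to\cC$ be a
monoidal functor. Suppose that $M(\emptyset)=0$, that $M$ sends elementary Nisnevich
squares to pushouts, and that the fiber $P$ of $M(\P^1)\to\one$ is invertible. Then
$\ell$ acts invertibly on the fiber $L$ of $M(\A^1)\to\one$.
\end{thm}

We keep the hypotheses of Theorem \ref{thm:line} until the end of Section
\ref{sub:line}.

\subsection{Symbols and residues}

For a map $U\to Y$ in $\Sm_B$ we write $Y/U$ for the cofiber of $M(U)\to M(Y)$. For
$E\in\cC$ we let $E(X)$ be the group of homotopy classes of maps $M(X)\to E$, and we
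call its elements \emph{classes} on $X$. The diagonal of $X$ gives products
$E(X)\times E'(X)\to(E\otimes E')(X)$. In particular $R(X)=\one(X)$ is a commutative
ring and $E(X)$ is a module over it. The pullback of $f\in E(Y)$ along
$y\colon X\to Y$ is written $f(y)$. A class on an $X$-scheme is \emph{constant} if it
is pulled back from $X$.

To work with parameters in $X\in\Sm_B$, let $\cC_X$ be the additive category with the
objects of $\cC$ whose morphisms $E\to E'$ are the homotopy classes of maps
$M(X)\otimes E\to E'$, composed by means of the diagonal of $X$. A morphism of pairs
$(Y_X,U_X)\to(Y'_X,U'_X)$ over $X$ induces a morphism $Y/U\to Y'/U'$ in $\cC_X$,
compatibly with composition and with boundary maps. For instance, a section
$a\in\P^1(X)$ gives a morphism $[a]\colon\one\to M(\P^1)$. Since $P$ is the kernel of
the split epimorphism $M(\P^1)\to\one$, a difference $[a]-[b]$ is a morphism
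$\one\to P$.

As $P$ is invertible, its endomorphism ring in $\cC_X$ is $R(X)$. So an $X$-automorphism
$g$ of $\P^1_X$ acts on $P$ by a unit $\chi(g)\in R(X)^\times$, and $\chi$ is a
homomorphism to an abelian group. Consider the automorphisms
\[
\tau_t(x)=x+t,\qquad m_a(x)=ax,\qquad \sigma(x)=1/x,
\]
and put $\ang a=\chi(m_a)$ and $c=\ang{-1}$. For $n\geq0$ we put
$n_\epsilon=1+c+\dots+c^{n-1}$ and $(-n)_\epsilon=-c\,n_\epsilon$.

The relations in the next two statements are familiar from Morel's work \cite{Mor}.
Under blow-up excision they have counterparts in \cite{AHI} and \cite{Hoy}. A gluing
argument similar to (1) below appears in \cite[\S4]{Par}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\Phi\in E(\A^1_X)$ is constant on $\G_{m,X}$, then $\Phi(0)=\Phi(1)$.
\item We have $\chi(\tau_t)=1$, $\ang a^2=1$ and $\chi(\sigma)=c$.
\item We have $[t]=[\infty]$ for all $t\in\A^1(X)$. In particular, every class on
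$\P^1_X$ is constant on $\A^1_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation group of $\{0,1,\infty\}$ acts on $\P^1$. A $3$-cycle is a commutator,
so it acts trivially on $P$. This gives
\begin{equation}\label{eq:cycle}
[0]-[1]=[1]-[\infty].
\end{equation}
In (1), the Mayer--Vietoris sequence extends $\Phi$ to a class on $\P^1_X$ which is
constant on the complement of $0$. Its values at $1$ and $\infty$ agree, and
\eqref{eq:cycle} gives $\Phi(0)=\Phi(1)$.

For a unit $a$, the translation $\tau_{at}$ is conjugate to $\tau_t$. Hence (1) applies
to $\Phi(a)=\chi(\tau_{at})$ and shows that $\chi(\tau_t)=1$. Thus $\chi$ is trivial on
all elementary matrices. The automorphisms $m_{a^2}$ and $x\mapsto-1/x$ are induced by
products of elementary matrices, which proves (2).

Finally $[t]-[\infty]=\tau_t([0]-[\infty])=[0]-[\infty]$, so that $[t]=[0]$. Taking
$t=1$ and using \eqref{eq:cycle} we get $[0]=[\infty]$.
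\end{proof}

Put $G=P[-1]$, $T_0=\P^1/(\P^1\setminus0)$ and $T_\infty=\P^1/\A^1$. By excision
$T_0\cong\A^1/\G_m$, and we obtain a map $\gamma\colon P\to T_0\to M(\G_m)[1]$.

\begin{prop}\label{prop:symbol}
There is a class $r\in G(\G_m)$ such that $r[1]\circ\gamma=\id_P$ and such that
\[
r(ab)=r(a)+\ang a\,r(b),\qquad r(a^n)=n_\epsilon\,r(a)
\]
for all $X$, all units $a,b$ on $X$ and all $n\in\Z$.
\end{prop}

\begin{proof}
We regard classes in $G(Y)$ as maps $M(Y)[1]\to P$.

\emph{Step 1}: We construct a retraction $\theta_\infty$ of $P\to T_\infty$ which
commutes with $m_a$ in $\cC_X$, for every $X$ and every unit $a$ on $X$.

Let $D=\P^1/(\A^1\sqcup\{\infty\})$. Identifying $P$ with $\P^1/\infty$ we get a triangle
\[
M(\A^1)\to P\to D\xrightarrow{\ \partial\ }M(\A^1)[1],
\]
whose maps commute with the affine transformations $x\mapsto ax+t$. The first map
vanishes by Lemma \ref{lem:basic}(3). So there is a retraction $\rho\colon D\to P$, and
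every retraction in $\cC_X$ has the form $\rho+z\partial$ for a unique
$z\in G(\A^1_X)$. For an affine transformation $g$ over $X$ write
$g\rho g^{-1}=\rho+z_g\partial$. The classes $z_g$ are compatible with base change and
satisfy
\[
z_{gh}(x)=z_g(x)+\chi(g)\,z_h(g^{-1}x).
\]
Define $\beta\in G(\A^1)$ by $\beta(x)=z_{\tau_x}(x)$. Applying the last formula to both
sides of $m_a\tau_{x/a}=\tau_xm_a$ we find
\[
z_{m_a}(x)+\ang a\,\beta(x/a)=\beta(x)+z_{m_a}(0).
\]
For $\rho'=\rho+\beta\partial$ this says that $m_a\rho'm_a^{-1}-\rho'$ is the composite of
$\partial$ with the constant class $z_{m_a}(0)$. A constant class extends to $\P^1_X$,
so it is killed by the boundary map $T_\infty\to M(\A^1)[1]$. Hence the composite
$\theta_\infty$ of $T_\infty\to D$ with $\rho'$ has the required properties.

\emph{Step 2}: The map $\theta_0=\sigma\theta_\infty\sigma$ is a retraction of $P\to T_0$,
and it also commutes with all $m_a$. By excision $\P^1/\G_m\cong T_0\oplus T_\infty$.
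Consider
\[
\theta=(\theta_0,-\theta_\infty)\colon\P^1/\G_m\to P.
\]
It satisfies $\theta m_a=\ang a\theta$ and $\theta\sigma=-c\,\theta$. Its composite with
$M(\P^1)\to\P^1/\G_m$ vanishes on $P$ and on the section $1$, hence is zero. So $\theta$
is the composite of the boundary map with some $r\colon M(\G_m)[1]\to P$. After
subtracting a constant we may assume $r(1)=0$. The composite of $\gamma$ with $r$ is
$P\to T_0\xrightarrow{\theta_0}P$, which is the identity.

\emph{Step 3}: Two classes on $\G_{m,X}$ having the same composite with the boundary map
differ by a class coming from $\P^1_X$. By Lemma \ref{lem:basic}(3) they differ by a
constant. Therefore $r(ax)-\ang ar(x)$ and $r(1/x)+c\,r(x)$ do not depend on $x$.
Setting $x=1$ gives
\[
r(ax)=r(a)+\ang a\,r(x),\qquad r(1/x)=-c\,r(x).
\]
From $r(a\cdot a^{-1})=0$ we then get $\ang ar(a)=c\,r(a)$. The formula for $r(a^n)$
follows by induction.
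\end{proof}

We now introduce residues. Let $Z\subset\P^1_X$ be a closed subscheme, and let
$W\to\P^1_X$ be a Nisnevich neighborhood of $Z$, that is, an \'etale map which is an
isomorphism over $Z$. Excision gives a map
\[
\gamma_Z\colon M(X)\otimes P\to\P^1_X/(\P^1_X\setminus Z)\cong W/(W\setminus Z)\to
M(W\setminus Z)[1].
\]
For $\omega\in(E\otimes G)(W\setminus Z)$, the map
$\omega[1]\circ\gamma_Z\colon M(X)\otimes P\to E\otimes P$ equals
$\res_Z(\omega)\otimes\id_P$ for a unique class $\res_Z(\omega)\in E(X)$. It has the
following properties.
\begin{enumerate}
\item[(R1)] It is unchanged when $W$ is refined. It commutes with base change in $X$ and
with multiplication by constant classes.
\item[(R2)] It vanishes if $\omega$ extends to $W$.
\item[(R3)] For an $X$-automorphism $g$ of $\P^1_X$ we have
$\res_{g^{-1}Z}(g^*\omega)=\chi(g)\res_Z(\omega)$.
\item[(R4)] If $Z_1,\dots,Z_n$ are disjoint and $\omega$ is defined on the complement of
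their union in $\P^1_X$, then $\sum_i\res_{Z_i}(\omega)=0$.
\end{enumerate}
The first three follow directly from the definition. For (R4), excision shows that the
sum is the residue along $\bigsqcup Z_i$. Computed with $W=\P^1_X$, this residue involves
two consecutive maps of a triangle, so it is zero.

\begin{prop}[Cauchy's formula]\label{prop:cauchy}
Let $W\subset\A^1_X$ be an open neighborhood of a section $a$. For $f\in E(W)$,
$e\in\cO(W)^\times$ and $n\in\Z$ we have
\[
\res_a\bigl(f\cdot r(e\,(x-a)^n)\bigr)=n_\epsilon\,\ang{e(a)}\,f(a).
\]
\end{prop}

\begin{proof}
By (R3) and Lemma \ref{lem:basic}(2) we may assume $a=0$. We have
$r(ex^n)=r(e)+n_\epsilon\ang e r(x)$, and the first term does not contribute by (R2).
Replacing $f$ by $\ang ef$, it remains to prove that $\res_0(f(x)r(x))=f(0)$.

Let $t$ be a new parameter in $\A^1$. The condition $tx\in W$ defines an open
neighborhood of the zero section over $\A^1_X$, so we can put
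\[
\Phi(t)=\res_0\bigl(f(tx)\,r(x)\bigr)\in E(\A^1_X).
\]
The residue we want is $\Phi(1)$, while $\Phi(0)=f(0)$ by (R1) and Proposition
\ref{prop:symbol}. Where $t$ is invertible we have $r(x)=\ang t(r(tx)-r(t))$. There,
(R2) and (R3) give
\[
\Phi(t)=\ang t\res_0\bigl(f(tx)\,r(tx)\bigr)=\ang t^2\,\Phi(1)=\Phi(1).
\]
We conclude by Lemma \ref{lem:basic}(1).
\end{proof}

\subsection{The motive of the affine line}\label{sub:line}

\begin{proof}[Proof of Theorem \ref{thm:line}]
\emph{Step 1}: We show that if a positive integer $n$ is invertible on $X$, then
$n_\epsilon$ acts invertibly on $M(X)\otimes L$.

Let $s$ be the identity of $M(\A^1)$, regarded as a class on $\A^1$. Consider
\[
\omega=s(x)\cdot r(1-1/x)
\]
on $\P^1_X\setminus\{0,1,\infty\}$. By Proposition \ref{prop:cauchy} its residues at $1$
and $0$ are $s(1)$ and $-s(0)$. Let $V\subset\G_{m,X}$, with coordinate $v$, be the locus
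where $1+v+\dots+v^{n-1}$ is invertible. The formula $1/x=1-v^n$ makes $V$ a Nisnevich
neighborhood of $\infty$ whose image avoids $0$ and $1$. On $V\setminus\{v=1\}$ we have
$\omega=n_\epsilon\,s(x)r(v)$. So the residue at $\infty$ is divisible by $n_\epsilon$, and
by (R4) so is $s(1)-s(0)$.

The multiplication of $\A^1$ makes $M(\A^1)$ an algebra, in which multiplication by
$s(1)-s(0)$ is a projector onto $L$. Thus the identity of $L$ is divisible by
$n_\epsilon$ in $\cC_X$. Applying the functor $E\mapsto M(X)\otimes E$ from $\cC_X$ to the
homotopy category of $\cC$ proves the claim.

\emph{Step 2}: If $\ell=2$ we take $X=B$ and $n=4$. As $4_\epsilon=2(1+c)$, we are done.

Suppose that $\ell$ is odd. We must show that $L/\ell=0$, and for this we may invert $2$
in $\cC$. The idempotent $(1+c)/2$ then splits $\cC$ into two factors, so we may assume
$c=1$ or $c=-1$. If $c=1$, then $\ell_\epsilon=\ell$ and Step 1 applies.

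From now on $2$ is invertible in $\cC$ and $c=-1$. Since $2_\epsilon=0$, Step 1 gives
$M(B[1/2])\otimes L=0$. It is therefore enough to show that $B/B[1/2]=0$.

\emph{Step 3}: Let $\alpha,\bar\alpha$ be the roots of $y^2+y+2$, and put
\[
X=\Spec\Z[\alpha,1/(7\ell\bar\alpha)].
\]
This is a Nisnevich neighborhood of the prime $2$ in $B$. Observe that if $R(X')=0$ for
some $X'\in\Sm_B$, then $M(Y)=0$ for every $Y\in\Sm_B$ mapping to $X'$, because the
endomorphisms of $M(Y)$ form an $R(X')$-module. By excision it suffices to prove that
$R(X)=0$.

The polynomial $\varphi=x^3-\alpha x^2+\bar\alpha x-1$ divides the seventh cyclotomic
polynomial. Its zero locus $Z\subset\A^1_X$ is finite \'etale over $X$, and over $Z$ the
polynomial $x^7-1$ has seven disjoint roots $\zeta^i$. We apply (R4) over $Z$ to the class
$r(1-x^{-7})$, which is defined at $\infty$. The residue at $\zeta^i$ is
$\ang{7\zeta^{-8i}}=\ang7=-1$, as $7=-(2\alpha+1)^2$. The residue at $0$ is
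$-7_\epsilon=-1$. Hence $8=0$ in $R(Z)$, and so $R(Z)=0$.

Next we apply (R4) over $X$ to the class $r(\varphi/x^3)$, which is also defined at
$\infty$. The subscheme $Z\subset\P^1_X$ has a Nisnevich neighborhood which is open in
$\A^1_Z$. Since $R(Z)=0$, the residue along $Z$ vanishes. The residue at $0$ is
$-3_\epsilon=-1$. Hence $R(X)=0$.
\end{proof}

\subsection{The proof of Rigidity}

We first record a consequence which only requires $\ell$ to be invertible in $\cO(S)$.
For $\La=\Z/\ell^m$, we say that $E\in\bD(\Sm_S,\La)$ satisfies the
\emph{$\P^1$-bundle formula} if
\[
(1,c_1)\colon R\Gamma(W,E)\oplus R\Gamma(W,E(-1))[-2]\to R\Gamma(\P^1_W,E)
\]
is invertible for all $W\in\Sm_S$.

\begin{prop}\label{prop:eff}
Let $S$ be a rigid analytic space such that $\ell$ is invertible in $\cO(S)$. There are
canonical equivalences
\[
\RigSp(S,\La)^\wedge_\ell\cong\bigl(\RigSp(S,\La)/\tLa_S(\A^1)\bigr)^\wedge_\ell\cong
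\bigl(\bD(\Sm_S,\La)/\tLa_S(\A^1)\bigr)^\wedge_\ell.
\]
If $\La=\Z/\ell^m$, then $\RigSp(S,\La)$ is the Bousfield localization
$\bD(\Sm_S,\La)/\Cone(c_1)$. Its local objects are the complexes satisfying the
$\P^1$-bundle formula, and these are exactly the $\A^1$-invariant complexes.
\end{prop}

\begin{proof}
\'Etale descent implies Nisnevich excision, so Theorem \ref{thm:line} applies to
$Y\mapsto\La_S(Y^{\an}_S)\in\RigSp(S,\La)$. It shows that $\tLa_S(\A^1)$ vanishes after
$\ell$-completion, which is the first equivalence. By Theorem \ref{thm:known}(2) and
analytification, $P$ is already invertible in the category on the right. This is the
second equivalence.

For $\La=\Z/\ell^m$ completion has no effect, and analytification shows likewise that
$c_1$ is invertible in $\RigSp(S,\La)$. Conversely, $P$ is invertible in
$\bD(\Sm_S,\La)/\Cone(c_1)$. So the two categories have the same universal property.
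\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:line} to the functor
$Y\mapsto\La_S(\widehat Y_S)\in\RigSp(S,\La)$. It shows that $\ell$ acts invertibly on
$\tLa_S(\B^1)$, so this object vanishes in $\RigSp(S,\La)^\wedge_\ell$. Hence
$\RigSp(S,\La)^\wedge_\ell\cong\RigSH(S,\La)^\wedge_\ell$, and $\iota^*$ is an equivalence
by Theorem \ref{thm:known}(1).

By Proposition \ref{prop:eff}, this category is also obtained from
$\bD(\Sm_S,\La)^\wedge_\ell$ by contracting both $\A^1$ and $\B^1$. Contracting $\B^1$
already contracts $\A^1$, by means of the multiplication $\B^1\times\A^1\to\A^1$. So the
category equals $\RigSH^{\eff}(S,\La)^\wedge_\ell$.
\end{proof}

\begin{rmk}
It matters that we invert $P$ rather than the object $T=\La_S(\A^1)/\La_S(\G_m)$ used in
\cite{BV}. Let $S=\Spa K$ with $K$ algebraically closed, and let $\La=\Z/\ell$. For every
complete algebraically closed extension $C$ of $K$, the functor $X\mapsto\La[X(C)]$ is
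monoidal, satisfies \'etale hyperdescent and sends $T$ to $\La$. Its values on objects from
the small site do not depend on $C$, whereas its value on $\B^1$ has arbitrarily large
rank. So Rigidity fails for $\bD(\Sm_S,\La)[T^{-1}]$.
\end{rmk}

\section{Rigidity at the residue characteristic}\label{sec:p}

In this section $S$ is a non-empty rigid analytic variety over $K$ and $\La=\Z/\ell^m$.
We prove the following theorem.

\begin{thm}\label{thm:p}
Consider the functor $\iota^*\colon\bD(S_{\et},\La)\to\RigSp(S,\La)$.
\begin{enumerate}
\item If $\ell\neq\car K$, it is fully faithful and restricts to an equivalence between
the subcategories of dualizable objects. If moreover $f\colon X\to S$ is smooth and
proper of pure relative dimension $d$, then $\La_S(X)$ is dualizable and isomorphic to
$\iota^*Rf_*\La(d)[2d]$.
\item If $\ell=\car k\neq\car K$, then $\La_S(\B^1)$ is not an Artin motive.
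\item If $\ell=\car K$, then the invertible object $P^{-1}$ is not an Artin motive.
\end{enumerate}
\end{thm}

Together with Theorem \ref{thm:main}, this gives the statement in the introduction.

\subsection{The motive of a smooth variety}

Suppose that $\ell\neq\car K$. By Proposition \ref{prop:eff} we regard $\RigSp(S,\La)$ as
the full subcategory of local objects in $\bD(\Sm_S,\La)$. We abbreviate $(d)[2d]$ to
$\{d\}$. The following facts hold whether or not $\ell$ is invertible in $k$.
\begin{enumerate}
\item[(E1)] For a separated quasi-compact morphism $f\colon X\to S$ with universal
compactification $X\xrightarrow{j}\overline X\xrightarrow{\bar f}S$, the functor
$Rf_!=R\bar f_*j_!$ is compatible with composition. It equals $Rf_*$ if $f$ is proper, and
it is left adjoint to $f^*$ if $f$ is \'etale \cite[\S\S5.1--5.4]{Hub}. We do not assume
that it commutes with base change.
\item[(E2)] For $q\colon\P^1_W\to W$ and any $F\in\bD(W_{\et},\La)$, the map
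$(1,c_1)\colon F\oplus F\{-1\}\to Rq_*q^*F$ is invertible. Indeed, proper base change
along morphisms of transcendence dimension zero holds for all torsion sheaves
\cite[Theorem 4.4.1]{Hub}, so the stalks of $Rq_*$ are computed on the fibers. This reduces
the case of a sheaf to that of a constant sheaf, which follows by comparison with schemes
\cite[Theorem 3.7.2]{Hub}. The case of a complex follows since $q_*$ has finite
cohomological dimension \cite[Proposition 5.5.8]{Hub}.
\item[(E3)] A regular closed immersion $Z\to Y$ of codimension $d$ has a cycle class
$\cl_Z\colon\La_Z\to\La\{d\}$, where $\La_Z$ is the direct image of the constant sheaf. It
is compatible with transversal pullback. For a transversal intersection of divisors, its
image in $H^{2d}(Y,\La(d))$ is the product of their first Chern classes \cite[\S3]{LRZ}.
\end{enumerate}

\begin{prop}\label{prop:emb}
For every $F\in\bD(S_{\et},\La)$, the complex $\iota^*F\in\bD(\Sm_S,\La)$ is local. Hence
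$\iota^*\colon\bD(S_{\et},\La)\to\RigSp(S,\La)$ is fully faithful.
\end{prop}

\begin{proof}
The first claim is (E2). The second follows because $\iota^*$ is fully faithful before
localization.
\end{proof}

For $Z\in\Sm_S$, let $F\mapsto\La_S(Z,F)$ be the left adjoint of the restriction functor
$\bD(\Sm_S,\La)\to\bD(Z_{\et},\La)$. Thus $\La_S(Z,\La)=\La_S(Z)$. A map $e\colon Z'\to Z$
induces natural maps $\La_S(Z',e^*F)\to\La_S(Z,F)$. If $e$ is \'etale, then
$\La_S(Z,e_!F')\cong\La_S(Z',F')$. In what follows, products are taken over $S$.

\begin{thm}\label{thm:formula}
Let $f\colon X\to S$ be smooth, separated and quasi-compact, of pure relative dimension
$d$. The localization of $\La_S(X)$ is the complex of sheaves
\[
W\longmapsto R\Gamma\bigl(W,R(f_W)_!\La\{d\}\bigr),
\]
where $f_W\colon W\times X\to W$ is the projection. In particular, $\La_S(X)$ is an Artin
motive if and only if the formation of $Rf_!\La$ commutes with smooth base change. In that
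case $\La_S(X)\cong\iota^*Rf_!\La\{d\}$.
\end{thm}

\begin{proof}
The last two claims follow from the first and Proposition \ref{prop:emb}.

\emph{Step 1}: We construct the comparison map. For a bounded complex $F$ on $X_{\et}$,
define $H_X(F)\in\bD(\Sm_S,\La)$ by
\[
H_X(F)(W)=R\Gamma\bigl(W\times\overline X,p_2^*j_!F\{d\}\bigr)
=R\Gamma\bigl(W,R(f_W)_!\,p_2^*F\{d\}\bigr).
\]
Its restriction to $X_{\et}$ is $Rp_{1!}p_2^*F\{d\}$, where now $p_1,p_2$ are the
projections of $X\times X$. The class of the diagonal $\Delta$ gives a map
\[
F\cong Rp_{1!}(\La_\Delta\otimes p_2^*F)\to Rp_{1!}p_2^*F\{d\}.
\]
By adjunction we get a natural transformation of exact functors
$\psi_F\colon\La_S(X,F)\to H_X(F)$. We must show that $H_X(\La)$ is local and that
$\psi_\La$ becomes invertible in $\RigSp(S,\La)$.

\emph{Step 2}: Let $e\colon U\to X$ be \'etale, separated and quasi-compact. By (E1) there
is an isomorphism $H_X(e_!\La)\cong H_U(\La)$. It is functorial in $W$, being induced by
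pullback along $\overline U\to\overline X$. It identifies $\psi_{e_!\La}$ with the map
$\psi_\La$ of $U$, because cycle classes are compatible with \'etale pullback.

The assertion of Step 1 is local on $S$, so we may assume that $S$ is affinoid. Then $X$
has a finite cover by affinoids which are \'etale over $\A^d_S$. By exactness in $F$ and
the previous paragraph, it suffices to treat a quasi-compact separated $U$ with an \'etale
map $\pi\colon U\to\A^d_S$. Embed $\A^d_S$ in $Y=(\P^1_S)^d$. By the previous paragraph
again, we can work with $Y$ and $F=\pi_!\La$. So we consider
\[
\psi\colon\La_S(U)=\La_S(Y,F)\to H=H_Y(F),\qquad H(W)=R\Gamma(W\times Y,p_2^*F\{d\}).
\]
The complex $H$ is local by (E2). From now on we work in $\RigSp(S,\La)$.

\emph{Step 3}: We construct a map in the other direction. The inverse of $c_1$ gives a
fundamental class
\[
[Y]\colon\La\{d\}\cong P^{\otimes d}\to\La_S(Y).
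\]
Let $h_1,\dots,h_d$ be the hyperplane classes of the factors of $Y$. For
$I\subset\{1,\dots,d\}$, regard $h_I=\prod_{i\in I}h_i$ as a map
$\La_S(Y)\to\La\{|I|\}$. The composite $h_I\circ[Y]$ is the identity if $|I|=d$, and it is
zero otherwise.

A section $a$ of $H$ over $W$ is a cohomology class on $W\times Y$, and as such it defines a
map $a_\sharp\colon\La_S(W\times Y)\to\La_S(Y,F)\{d\}$. These maps are induced by a single
morphism $H\otimes\La_S(Y)\to\La_S(Y,F)\{d\}$. Namely, if $g\colon Y\to S$ is the
projection and $g_\sharp\dashv g^*\dashv g_*$ are the induced functors on smooth sites, then
$H=g_*\iota^*F\{d\}$, and we apply $g_\sharp$ to the counit $g^*H\to\iota^*F\{d\}$.
Composing with $[Y]$ and untwisting gives
\[
\phi\colon H\to\La_S(U).
\]

\emph{Step 4}: We show that $\psi\phi$ is invertible. Let $a$ be a section of a shift of $H$
over $W$. The composite $\psi\circ a_\sharp$ is a class on $W\times Y\times Y$. It is
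obtained by pulling $a$ back from the first copy of $Y$ and applying
\[
p_1^*F\to\La_\Delta\otimes p_1^*F\cong\La_\Delta\otimes p_2^*F
\xrightarrow{\ \cl_\Delta\ }p_2^*F\{d\}.
\]
The two pullbacks of $a$ agree on the diagonal. So by (E3) this class is
$\prod_i(h_i+h_i')\cdot a'$, where primes denote pullback from the second copy of $Y$.
Composition with the fundamental class of the first copy extracts the coefficient of
$h_1\cdots h_d$. Hence $\psi\phi(a)=a$. Thus $\psi\phi$ is the identity on the cohomology of
$H(W)$ for all $W$, and it is invertible.

\emph{Step 5}: We show that $\phi\psi=\id$. Let $\Gamma\subset U\times Y$ be the graph of
$\pi$, and let $\Delta$ now be the diagonal of $U$. As a section of $H$ over $U$, the map
$\psi$ is the class
\[
\La\to\La_\Gamma=(\id\times\pi)_!\La_\Delta\xrightarrow{\ \cl_\Delta\ }
(\id\times\pi)_!\La\{d\}
\]
on $U\times Y$. Therefore $\phi\psi\{d\}$ is the composite of $\id\otimes[Y]$ with
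\[
\La_S(U\times Y)\to\La_S(U\times U,\La_\Delta)\xrightarrow{\ \cl_\Delta\ }
\La_S(U\times U)\{d\}\xrightarrow{\ p_2\ }\La_S(U)\{d\}.
\]
By Lemma \ref{lem:diag} we may replace $p_2$ by $p_1$. The displayed map then becomes
multiplication by the class of $\Gamma$, followed by the projection $U\times Y\to U$. Since
$\pi$ lands in $\A^d_S$, the class of $\Gamma$ is the pullback of $h_1\cdots h_d$ from $Y$.
So the displayed map is $\id\otimes(h_1\cdots h_d)$, and its composite with $\id\otimes[Y]$
is the identity.
\end{proof}

It remains to justify the exchange of projections made in Step 5.

\begin{lemma}\label{lem:diag}
Let $\pi\colon U\to\A^d_S$ be separated and \'etale. The two maps
\[
p_1\circ\cl_\Delta,\ p_2\circ\cl_\Delta\colon\La_S(U\times U,\La_\Delta)\to\La_S(U)\{d\}
\]
are homotopic in $\RigSp(S,\La)$.
\end{lemma}

\begin{proof}
Let $Q$ be the space of all $(t,u,u',u'')\in\A^1\times U^3$ such that
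$\pi(u'')=(1-t)\pi(u)+t\pi(u')$, and let $Z\subset Q$ be the closed subspace where
$u=u'=u''$. Forgetting $u''$ gives an \'etale map $Q\to\A^1\times U\times U$, which sends $Z$
isomorphically onto $\A^1\times\Delta$. We obtain a map
\[
\La_S(\A^1)\otimes\La_S(U\times U,\La_\Delta)\cong\La_S(Q,\La_Z)
\xrightarrow{\ \cl_Z\ }\La_S(Q)\{d\}\xrightarrow{\ u''\ }\La_S(U)\{d\}.
\]
The maps $(u,u')\mapsto(0,u,u',u)$ and $(u,u')\mapsto(1,u,u',u')$ pull $Z$ and $\cl_Z$ back to
$\Delta$ and $\cl_\Delta$. So the restrictions of our map to $t=0$ and $t=1$ are the two maps
of the statement. They agree because $\A^1$ is contractible, by Proposition \ref{prop:eff}.
\end{proof}

\begin{rmk}
If $\ell\neq\car k$, then $Rf_!$ commutes with base change \cite[Theorem 5.4.6]{Hub}. For
varieties and $\La=\Z/\ell^m$, Theorem \ref{thm:formula} therefore gives a second proof that
$\iota^*$ is an equivalence, independent of \cite{AGV}.
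\end{rmk}

\subsection{Dualizable motives}

For a rigid analytic variety $X$ over an extension of $\Q_p$, let $\cQ(X)$ be Mann's category
of solid almost $\varphi$-modules over $\cO^+_X/p$. We use the following results.

\begin{thm}[{\cite[\S1.2, Theorem 3.9.23, \S3.10]{Man}}]\label{thm:mann}\leavevmode
\begin{enumerate}
\item The assignment $X\mapsto\cQ(X)$ is an \'etale hypersheaf of cocomplete, closed monoidal,
$\F_p$-linear stable categories.
\item It extends to a six-functor formalism in which smooth morphisms are cohomologically
smooth. In particular, for smooth $f$ the functor $f^*$ has a left adjoint $f_\sharp$
satisfying base change and the projection formula, and $f_\sharp\one$ is dualizable if $f$ is
also proper.
\item There is a monoidal functor $\RH=(-)\otimes\cO^{+a}_X/p$, compatible with pullbacks,
which is an equivalence from the dualizable objects of $\bD(X_{\et},\F_p)$ to those of
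$\cQ(X)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:p}(1)]
Full faithfulness is Proposition \ref{prop:emb}. Let $f$ be smooth and proper. The complex
$Rf_*\La$ commutes with base change, by \cite[Theorem 4.4.1]{Hub} if $\ell\neq\car k$ and by
\cite[Theorem 3.15]{BH} if $\car K=0$. It is locally constant with perfect stalks
\cite[\S1.2]{LRZ}, hence dualizable. So the claim on $\La_S(X)$ follows from Theorem
\ref{thm:formula}.

It remains to show that every dualizable $E\in\RigSp(S,\La)$ is an Artin motive. The same then
holds for its dual, and since $\iota^*$ is monoidal and fully faithful, the preimage of $E$ is
dualizable. By Theorem \ref{thm:main} we may assume that $K$ extends $\Q_p$ and $\ell=p$. The
object $E$ is a finite extension of copies of $E\otimes_\La\F_p$, and Artin motives are stable
under extensions. So we may assume $\La=\F_p$.

By Theorem \ref{thm:mann}(1) and (2), the assignment $(f\colon W\to S)\mapsto f_\sharp\one$
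extends to a colimit-preserving monoidal functor $\rho\colon\bD(\Sm_S,\F_p)\to\cQ(S)$. Its
right adjoint is given by $(\rho_*N)(W)=R\Hom_{\cQ(W)}(\one,f^*N)$. By Theorem
\ref{thm:mann}(3),
\begin{equation}\label{eq:RH}
\rho_*\RH(F)\cong\iota^*F\quad\text{for every dualizable }F\in\bD(S_{\et},\F_p).
\end{equation}
The object $\rho(\Cone(c_1))$ is dualizable, so it has the form $\RH(F)$. Its endomorphisms are
the maps $\Cone(c_1)\to\iota^*F$, and these vanish because $\iota^*F$ is local. Hence
$\rho(\Cone(c_1))=0$, and $\rho$ factors through $\RigSp(S,\F_p)$.

By \eqref{eq:RH} we have $\rho_*\one\cong\one$. The projection formula holds for dualizable
objects, so $E\cong E\otimes\rho_*\one\cong\rho_*\rho E$. Finally $\rho E$ is dualizable, hence
of the form $\RH(F)$, and \eqref{eq:RH} gives $E\cong\iota^*F$.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:p}(2)]
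Put $p=\ell$. Choose a map $\Spa C\to S$ with $C$ complete and algebraically closed, and a
complete algebraically closed extension $C'$ of $C$ with a strictly larger residue field.
Define
\[
E_C(W)=R\Gamma\bigl((W\times_S\Spa C)_{\et},\mu_p\bigr),
\]
and define $E_{C'}$ in the same way. These are \'etale hypersheaves on $\Sm_S$, and they are
local by (E2). Let $E$ be the cone of $E_C\to E_{C'}$. If $W$ is \'etale over $S$, then
$W\times_S\Spa C$ is a disjoint union of copies of $\Spa C$, so $E(W)=0$. Hence there are no
non-zero maps from Artin motives to $E$. It suffices to show that $E(\B^1_S)\neq0$.

By Kummer theory $H^1(\B^1_C,\mu_p)=C\ang x^\times/p$. The homomorphism $u\mapsto u'(0)/u(0)$
maps this group onto $\mathfrak m_C/p\,\mathfrak m_C$, functorially in $C$. Take $\varpi\in C$
with $|p|<|\varpi|<1$, and $t\in\cO_{C'}$ whose residue class is not in the residue field of
$C$. The class of $\varpi t$ in $\mathfrak m_{C'}/p\,\mathfrak m_{C'}$ does not come from
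$\mathfrak m_C$. So the class of $1+\varpi tx$ in $H^1(\B^1_{C'},\mu_p)$ does not come from
$H^1(\B^1_C,\mu_p)$.
\end{proof}

\begin{rmk}\label{rmk:DY}
That the $p$-torsion cohomology of the disc depends on the ground field is well known; compare
\cite[\S1.2]{LRZ}. By Proposition \ref{prop:eff}, the object $E$ above is a non-zero
$\A^1$-invariant \'etale motive, in the effective as well as in the stable sense, whose
restriction to the small site vanishes. It is therefore a counterexample to essential
surjectivity in \cite[Theorem 5.5]{DY} when $p$ divides $N$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:p}(3)]
Since $\ell=\car K$, the sheaves $\Omega^j$ of differential forms relative to $S$ are sheaves of
$\La$-modules. The objects $A_j=\Omega^j[j]$, with $A_j=0$ for $j<0$, form a $\Z$-graded
commutative algebra $A$ in $\bD(\Sm_S,\La)$. Let $A\ang i$ be the graded module with
$A\ang i_j=A_{i+j}$. The Hodge class of $\cO(1)$ gives a map $P\otimes A\to A\ang1$. Let $\cC$
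be the quotient of the category of graded $A$-modules by the cone of this map.

The object $P\otimes A$ is invertible in $\cC$, so we obtain a colimit-preserving monoidal
functor $\RigSp(S,\La)\to\cC$ sending $P^{-1}$ to $A\ang{-1}$. All modules $A\ang i$ are local,
by the formula
\[
R\Gamma(\P^1_W,\Omega^j)\cong R\Gamma(W,\Omega^j)\oplus R\Gamma(W,\Omega^{j-1})[-1].
\]
In particular $A\ang{-1}$ is non-zero in $\cC$. As $A_{-1}=0$, it receives no non-zero map from
a shift of any $\La_S(W)\otimes A$. Hence $P^{-1}$ does not lie in the localizing subcategory
generated by the objects $\La_S(W)$, which contains all Artin motives.
\end{proof}

\section{Applications}\label{sec:app}

We keep $\La=\Z/\ell^m$, and we assume $\ell\neq\car K$.

\subsection{Recognizing sheaves on the small site}

The following criterion involves only the cohomology of the projective line.

\begin{cor}
Let $S$ be a rigid analytic variety over $K$ and suppose that $\ell\neq\car k$. For
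$E\in\bD(\Sm_S,\La)$ the following conditions are equivalent.
\begin{enumerate}
\item $E$ satisfies the $\P^1$-bundle formula.
\item $E$ is $\A^1$-invariant.
\item $E$ is $\B^1$-invariant.
\item $E\cong\iota^*F$ for some $F\in\bD(S_{\et},\La)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:eff} and Theorem \ref{thm:main}, the first three conditions describe
the local objects of one and the same localization. By Proposition \ref{prop:emb} and Theorem
\ref{thm:main}, these local objects are the complexes $\iota^*F$.
\end{proof}

\subsection{Uniqueness of the \'etale realization}

Homotopy invariance is not needed to characterize \'etale homology.

\begin{cor}
Suppose that $K$ is algebraically closed. Let $\cC$ be a presentably monoidal $\La$-linear
stable category, and let $H\colon\Sm_K\to\cC$ be a monoidal functor satisfying \'etale
hyperdescent, such that the fiber of $H(\P^1)\to\one$ is invertible. Let $X$ be smooth,
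separated and quasi-compact, of pure dimension $d$. If $\ell\neq\car k$, or if $X$ is proper,
then
\[
H(X)\cong R\Gamma_c(X_{\et},\La(d))[2d]\otimes_\La\one.
\]
\end{cor}

\begin{proof}
The functor $H$ extends to a colimit-preserving monoidal $\La$-linear functor on
$\RigSp(K,\La)$. There $\La_K(X)$ is an Artin motive, by Theorem \ref{thm:main} or Theorem
\ref{thm:p}(1), and Theorem \ref{thm:formula} identifies it.
\end{proof}

\subsection{A primitive comparison theorem for $p$-torsion theories}

Scholze's primitive comparison theorem \cite{Sch13} expresses the $\cO^+/p$-cohomology of a
smooth proper variety, up to almost isomorphism, in terms of its $\F_p$-cohomology. It underlies
the results of \cite{BH} used above. Rigidity extends the formula to all $\A^1$-invariant
theories, with no algebraicity assumption on the variety.

\begin{cor}
Let $K$ be an algebraically closed extension of $\Q_p$ and let $\La=\Z/p^m$. Let
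$E\in\bD(\Sm_K,\La)$ be $\A^1$-invariant or, equivalently, satisfy the $\P^1$-bundle formula.
For every smooth proper rigid analytic variety $X$ over $K$, the natural map
\[
R\Gamma(X_{\et},\La)\otimes_\La R\Gamma(\Spa K,E)\to R\Gamma(X,E)
\]
is invertible.
\end{cor}

\begin{proof}
The map in question is the value at $N=\La_K(X)$ of the natural transformation
\[
R\Hom(N,\La)\otimes_\La R\Hom(\La,E)\to R\Hom(N,E)
\]
on $\RigSp(K,\La)$. This transformation is invertible on the thick subcategory generated by
$\La$, which contains $\La_K(X)$ by Theorem \ref{thm:p}(1).
\end{proof}

\end{document}
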